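\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bT}{b_{\rm T}}
\newcommand{\kT}{k_{\rm T}}
\newcommand{\vb}{\boldsymbol{b}_{\rm T}}
\newcommand{\vk}{\boldsymbol{k}_{\rm T}}
\newcommand{\bmin}{b_{\rm min}}
\newcommand{\re}{\operatorname{Re}}

\title{Optimal power accuracy in the integral relation\\ between TMD and collinear pdfs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transverse momentum integral of a TMD pdf, regulated at a scale $Q$, is known to reproduce the collinear pdf up to calculable terms and a correction of order $(\Lambda/Q)^2$. We construct regulators that reduce this correction to $(\Lambda/Q)^{\pi-\delta}$ for any $\delta>0$. They use no scale above $Q$, need no higher-twist matrix elements or anomalous dimensions, and asymptotically do not amplify errors. We assume the operator product expansion, with coefficients that are analytic in the logarithm of the scale away from Landau singularities. Under that assumption we also prove that the exponent $\pi$ cannot be exceeded.
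\end{abstract}

\section{Introduction}
\label{s.intro}

The paper is arranged as follows. This section sets the context by recalling the parts of TMD factorization that we need. Section~\ref{s.standard} describes the usual ways of regulating the integral of a TMD pdf, and Sec.~\ref{s.issues} explains why they cannot get past the first power correction. Section~\ref{s.mods} gives a regulator that does, together with the best possible exponent. The derivations are in Sec.~\ref{s.questions}, where they are presented as answers to a series of questions.

At small transverse momentum the Drell-Yan cross section factorizes as~\cite{Collins}
\begin{equation}
\frac{\dd\sigma}{\dd^4q\,\dd\Omega}=\sum_j\mathcal H_j\int\frac{\dd^2\vb}{(2\pi)^2}\,e^{i\boldsymbol q_{\rm T}\cdot\vb}\,
\tilde f_{j/h_a}(x_a,\bT;Q,Q^2)\,\tilde f_{\bar\jmath/h_b}(x_b,\bT;Q,Q^2)\,,
\end{equation}
so a measurement at scale $Q$ probes the TMD pdfs for $\bT\gtrsim1/Q$, or $\kT\lesssim Q$. Flavor and hadron labels are dropped from here on. With $\mu_b=b_0/\bT$ and $b_0=2e^{-\gamma_E}$, the evolution equations give
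\begin{align}
\tilde f(x,\bT;Q,Q^2)&=\tilde f(x,\bT;\mu_b,\mu_b^2)\,E(\bT,Q)\,,\label{e.evol}\\
\ln E(\bT,Q)&=\tilde K(\bT;\mu_b)\ln\frac{Q}{\mu_b}+\int_{\mu_b}^{Q}\frac{\dd\mu}{\mu}\Big[\gamma(\alpha_s(\mu);1)-\gamma_K(\alpha_s(\mu))\ln\frac Q\mu\Big]\,,\nonumber
\end{align}
where $\tilde K$ is the Collins-Soper (CS) kernel. At small $\bT$ there is an operator product expansion (OPE),
\begin{equation}
\tilde f(x,\bT;\mu_b,\mu_b^2)=\big[\tilde C(\alpha_s(\mu_b))\otimes f(\mu_b)\big](x)+O(\bT^2\Lambda^2)\,,\label{e.ope}
\end{equation}
with $\Lambda$ a hadronic scale. The quadratic form of the correction is supported by the renormalon analysis of Ref.~\cite{SVren}. Powers of logarithms are left implicit in error terms like this one.

The hadron structure oriented (HSO) approach~\cite{HSO1,HSO2,HSO3} asks that a TMD parametrization respect both Eq.~\eqref{e.ope} and the integral relation
\begin{equation}
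f(x;Q)=\int_{\rm reg.}\dd^2\vk\,f(x,\vk;Q,Q^2)+\Delta+O\Big(\frac{\Lambda}{Q}\Big)^{a}\,,\label{e.intrel}
\end{equation}
where $\Delta$ is calculable in collinear factorization. Rogers et al.~\cite{Rogers} explain why it matters that the error be controlled by $\Lambda$ and not by the input scale. They construct a coordinate space parametrization that satisfies Eq.~\eqref{e.intrel} with $a=1$. The best power known to us is $a=2$~\cite{HSO3,Ebert,delRio}. Our subject is how large the power can be made by a choice of regulator.

\section{Regulators with a single scale}
\label{s.standard}

The regulator of Ref.~\cite{Rogers} replaces $\bT$ by $(\bT^2+\bmin^2)^{1/2}$, as in Ref.~\cite{CGPRSW}. At a scale $\mu$, and with $\bmin=b_0/\mu$, the regulated integral is
\begin{equation}
I(x;\mu)=\tilde f(x,\bmin;\mu,\mu^2)=\int\dd^2\vk\,J_0(\kT\bmin)\,f(x,\vk;\mu,\mu^2)\,.\label{e.I}
\end{equation}
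We use this as the building block, and return to cutoffs on $\kT$ in Sec.~\ref{s.cutoff}. It is convenient to fix $x$ and to define
\begin{equation}
t=\ln\frac\mu\Lambda\,,\qquad L=\ln\frac Q\Lambda\,,\qquad I(x;\mu)=f(x;\mu)-\Delta(x;\mu)+D(t)\,.\label{e.D}
\end{equation}
Here $\Lambda$ is a fixed scale above the Landau singularities, and $f-\Delta$ is the leading-power term of the OPE, summed with some prescription for its renormalons. The function $D$ contains all power corrections. Each of them is a power of $e^{-t}$ times a function of $t$ that comes from running couplings and anomalous dimensions. We need only the following property of these functions.

\medskip\noindent
\textbf{Assumption.} \emph{For exponents $0<a<a'$, a constant $A$ and an integer $\kappa\ge0$,}
\begin{equation}
D(t)=e^{-at}h(t)+r(t)\qquad(t\ge0)\,,\label{e.class}
\end{equation}
\emph{where $h$ is analytic for $\re t>0$ and continuous up to $\re t=0$, $r$ is continuous, and}
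\begin{equation}
|h(t)|\le A\,|1+t|^\kappa\quad(\re t\ge0)\,,\qquad |r(t)|\le A\,(1+t)^\kappa e^{-a't}\quad(t\ge0)\,.\label{e.bounds}
\end{equation}

\noindent
All terms of the OPE with powers below $a'$ are collected in $h$, and nothing is assumed about the remainder $r$ except its size. In QCD $a=2$, and $a'=4,6,\dots$ according to how far the OPE is carried. We write $a'=\infty$ if the assumption holds for every $a'$. Section~\ref{s.assumption} verifies the assumption in the standard treatments of power corrections.

The usual choice $\mu=Q$ in Eq.~\eqref{e.I} has three advantages:
\begin{enumerate}[1.)]
\item It uses no scale above $Q$. Without this restriction the power correction could be removed trivially by sending $\mu\to\infty$, into a region that the measurement does not probe.
\item It does not amplify uncertainties in the TMD pdf or in $\Delta$.
\item It needs no information about $h$ or $r$.
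\end{enumerate}
We want to keep all three. By a general regulator we will therefore mean a real measure $\nu$ on $0\le t\le L$, independent of $D$, with
\begin{equation}
I_\nu=\int\dd\nu(t)\,I(x;\Lambda e^t)\,,\qquad\int\dd\nu=1\,,\qquad N=\int|\dd\nu|\,.\label{e.general}
\end{equation}
The norm $N$ is the largest factor by which errors in $I$ can be amplified.

\section{Obstacles \& complications}
\label{s.issues}

A parametrization that matches the OPE exactly at leading power will in general satisfy the integral relation only up to $\int\dd\nu\,D$. Imposing the relation exactly would instead shift its normalization by that amount. The obvious ways to reduce the mismatch run into the following problems.
\begin{enumerate}[a)]
\item Smoothing the regulator does not help. If $\nu\ge0$ and $D=e^{-at}$, then $\int\dd\nu\,D\ge(\Lambda/Q)^a$.

\item A fixed combination of regulators gains only logarithms. Take $Q$-independent weights $c_j$ at finitely many scales $Qe^{-v_j}$, and let $R(s)=\sum_jc_je^{sv_j}$. Since $R(0)=1$, the zero of $R$ at $s=a$ has some finite order $p\ge0$. For $D=e^{-at}(1+t)^{-\gamma}$ with $\gamma>0$, Watson's lemma gives
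\begin{equation}
\int\dd\nu\,D=\frac{1}{\Gamma(\gamma)}\int_0^\infty\dd u\,u^{\gamma-1}e^{-u}e^{-(a+u)L}R(a+u)\sim{\rm const}\times\frac{e^{-aL}}{L^{\gamma+p}}\,,
\end{equation}
with a nonzero constant.

\item Cancelling the twist-four term outright would require its anomalous dimensions and coefficient functions to all orders, which gives up advantage 3.).
\end{enumerate}

Parts of this problem have been addressed before. Ebert, Michel, Stewart and Sun~\cite{Ebert} push the error from truncating the large-$\bT$ integral to arbitrarily high powers, but the $\bT^2$ term of the OPE remains. Del Rio, Prokudin, Scimemi and Vladimirov~\cite{delRio} obtain the conversion to the $\overline{\rm MS}$ scheme through three loops, with an $O(\mu^{-2})$ error. More recent work compares the $\bmin$ regulator with a cutoff~\cite{Cerutti}, and treats the relation as a change of scheme valid up to power corrections~\cite{Rainaldi}. The idea of choosing weights to suppress a power correction is also old. It underlies Richardson extrapolation~\cite{Sidi} and the design of finite energy sum rules (see, e.g., Ref.~\cite{Boito}), and known logarithmic corrections can be included in such constructions~\cite{Hayashi}. What we add is a gain of a further power when the logarithmic dependence is unknown, and the exact size of that gain.

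\section{Proposed regulator}
\label{s.mods}

Items a) and b) indicate that some weights must be negative, and that the shape of the regulator must change with $Q$. The following steps accomplish both.
\begin{enumerate}
\item Choose a spacing $\ell>0$ and a real polynomial $q(z)$ of degree $M$ such that, for some $c>0$,
\begin{equation}
q(0)=0\,,\qquad q(1)=1\,,\qquad|q(e^{i\theta})|\le e^{-c\theta^2}\quad(|\theta|\le\pi)\,.\label{e.adm}
\end{equation}
\item Set $n=\lfloor L/(M\ell)\rfloor$ and expand $q(z)^n=\sum_{j=n}^{nM}c_jz^j$.
\item Define the scales $\mu_j=Qe^{-(nM-j)\ell}\le Q$ and their centroid, $\ln\bar\mu=\sum_jc_j\ln\mu_j$.
\item In place of Eq.~\eqref{e.intrel}, use
\begin{equation}
f(x;\bar\mu)=\sum_jc_j\,I(x;\mu_j)+\Delta_q-\sum_jc_jD(t_j)\,,\label{e.improved}
\end{equation}
where $t_j=\ln(\mu_j/\Lambda)$, the last term is the error, and
\begin{equation}
\Delta_q=f(x;\bar\mu)-\sum_jc_j\big[f(x;\mu_j)-\Delta(x;\mu_j)\big]\,.\label{e.Deltaq}
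\end{equation}
\end{enumerate}
The term $\Delta_q$ involves only collinear pdfs, and DGLAP evolution takes $f(x;\bar\mu)$ to $f(x;Q)$.

The size of the error is governed by the set
\begin{equation}
\mathcal S=[a,a']\cup\{s:\re s=a'\}
\end{equation}
and its image $\mathcal Z$ under $z=e^{-s\ell}$, which is a circle with a radial segment attached. Define
\begin{equation}
a_q=-\frac{1}{M\ell}\ln\max_{z\in\mathcal Z}|q(z)|\,,\qquad\qquad a_*=a'\sin\frac{\pi a}{2a'}\,,\label{e.astar}
\end{equation}
with $a_*=\pi a/2$ for $a'=\infty$. Below, $C$ stands for constants that may depend on $q$, $\ell$, $a$, $a'$ and $\kappa$, but not on $Q$.

\medskip\noindent
\textbf{Result 1.} \emph{Let $D$ satisfy the assumption with $a'<\infty$, and let $q$ satisfy Eq.~\eqref{e.adm}. Then, for large $L$:}
\begin{enumerate}[(i)]
\item \emph{The error in Eq.~\eqref{e.improved} obeys}
\begin{equation}
\Big|\sum_jc_jD(t_j)\Big|\le C\,A\,L^{\kappa+2}\Big(\frac\Lambda Q\Big)^{a_q}\,.\label{e.upper}
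\end{equation}
\item \emph{The norm $N=\sum_j|c_j|$ tends to $1$ as $Q\to\infty$, and $\Delta_q=O(\alpha_s(Q))$.}
\item \emph{For every $\delta>0$ there are $\ell$ and $q$, depending only on $a$, $a'$ and $\delta$, with $a_q>a_*-\delta$.}
\end{enumerate}

\noindent
\textbf{Result 2.} \emph{Let $a'\le\infty$, and let $\nu$ be any regulator of the form \eqref{e.general} with $1+\ln N\le L$. Let $\varepsilon$ be the supremum of $|\int\dd\nu\,D|$ over all $D$ that satisfy the assumption with $A=1$ and $\kappa=0$. Then}
\begin{equation}
\varepsilon\ge\Big(\frac\Lambda Q\Big)^{a_*}\exp\Big[-C\sqrt{L\,(1+\ln N)}\Big]\,.\label{e.lower}
\end{equation}

Thus $a_*$ is the optimal exponent, even among regulators whose norm is allowed to grow more slowly than every power of $Q$. For $a'=\infty$, Result 1 is applied with a large finite $a'$. With the QCD value $a=2$ the exponents are
\begin{center}
\renewcommand{\arraystretch}{1.25}
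\begin{tabular}{l|cccc}
OPE terms included in $h$ & none & $\bT^2$ & $\bT^2,\ \bT^4$ & all orders\\ \hline
remainder exponent $a'$ & $2$ & $4$ & $6$ & $\infty$\\
optimal exponent $a_*$ & $2$ & $2\sqrt2$ & $3$ & $\pi$
\end{tabular}
\end{center}
The first column, where only the size of $D$ is used, is the known result.

Result 1 can also be stated without reference to a summation of the leading-power series. If two TMD pdfs differ by a function that satisfies the assumption, their improved integrals agree to $O(\Lambda/Q)^{a_*-\delta}$, however different their nonperturbative cores are. In the HSO steps, exact matching to the OPE and the integral constraint become compatible to that accuracy.

\section{Questions}
\label{s.questions}

The derivations borrow several standard tools. Powers of a polynomial are estimated as in the stability theory of difference schemes~\cite{Thomee}. The potential theory can be found in Ref.~\cite{Ransford}, and its use to limit the accuracy of extrapolation is reviewed in Ref.~\cite{Trefethen}. The variable $s$ is a Borel variable, and conformal maps of the cut Borel plane are familiar from the different problem of accelerating perturbation series~\cite{Caprini}.

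\subsection{Why is the power correction suppressed?}
\label{s.upper}

The reason is that the assumption places the power corrections on the real $s$ axis. Let $H(t)=h(t)/(1+t)^{\kappa+2}$, so that $|H|\le A/|1+t|^2$, and define
\begin{equation}
\psi(u)=\frac1{2\pi}\int_{-\infty}^\infty\dd y\,e^{iuy}H(iy)\,,\qquad|\psi(u)|\le\frac A2\,.
\end{equation}
Cauchy's formula in the right half-plane gives $H(t)=\int_0^\infty\dd u\,\psi(u)e^{-ut}$ for $t>0$. We set $s=a+u$ and move the region $s>a'$ into the remainder. For $t\ge1$,
\begin{equation}
D(t)=\int_a^{a'}\dd s\,\psi(s-a)\,(1+t)^{\kappa+2}e^{-st}+r_1(t)\,,\qquad|r_1(t)|\le2A(1+t)^{\kappa+1}e^{-a't}\,.\label{e.borel}
\end{equation}

The nodes are $t_j=t_0+j\ell$, with $t_0=L-nM\ell\in[0,M\ell)$. Since $j\ge n$, they lie in the range
\begin{equation}
L/M-\ell\le t_j\le L\,,\label{e.range}
\end{equation}
and Eq.~\eqref{e.borel} applies for large $L$. The response of the regulator to a pure power is
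\begin{equation}
G(s)=\sum_jc_je^{-st_j}=e^{-st_0}\,q(e^{-s\ell})^n\,.
\end{equation}
Let $\rho=\max_{\mathcal Z}|q|=e^{-a_qM\ell}$, so that $\rho^n\le Ce^{-a_qL}$.

The integral in Eq.~\eqref{e.borel} contributes $\int_a^{a'}\dd s\,\psi(s-a)(1-\partial_s)^{\kappa+2}G(s)$. Every term in the $p$th derivative of $G$ keeps at least $n-p$ undifferentiated factors of $q$, and has a coefficient $O(n^p)$. This contribution is therefore at most $CAn^{\kappa+2}\rho^n$.

For the remainder, Cauchy's estimate for the coefficients of $q^n$ on the circle $|z|=e^{-a'\ell}$ gives $|c_j|e^{-a't_j}\le\rho^n$. There are at most $nM$ terms, so $\sum_j|c_jr_1(t_j)|\le CAL^{\kappa+2}\rho^n$. This proves Result 1(i). The bound on $r$ was used only at the nodes.

\subsection{Do the negative weights amplify errors?}
\label{s.norm}

Asymptotically they do not. Near $v=0$,
\begin{equation}
\ln q(e^v)=\tau v+\tfrac12Vv^2+O(v^3)\,,\label{e.cumulants}
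\end{equation}
where $\tau=q'(1)$ and $V$ are real, and $V\ge2c$ by Eq.~\eqref{e.adm}. It follows that there is a $c'>0$ with
\begin{equation}
|q(e^{\chi+i\theta})|\le\exp\big(\tau\chi+V\chi^2-c'\theta^2\big)\qquad(|\theta|\le\pi)
\end{equation}
for all sufficiently small real $\chi$. For small $\theta$ this comes from Eq.~\eqref{e.cumulants}, and elsewhere from Eq.~\eqref{e.adm} and continuity. Now use
\begin{equation}
c_j=\frac1{2\pi}\int_{-\pi}^\pi\dd\theta\;q(e^{\chi+i\theta})^n\,e^{-j(\chi+i\theta)}\label{e.cauchy}
\end{equation}
with $\chi=\pm1/\sqrt n$. The result is
\begin{equation}
|c_j|\le\frac C{\sqrt n}\exp\Big(-\frac{|j-n\tau|}{\sqrt n}\Big)\,.\label{e.tail}
\end{equation}

Next set $\chi=0$ and $\theta=\phi/\sqrt n$ in Eq.~\eqref{e.cauchy}. The function $q(e^{i\theta})^ne^{-in\tau\theta}$ tends to $e^{-V\phi^2/2}$ and is dominated by $e^{-c\phi^2}$. Hence, uniformly in $j$,
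\begin{equation}
\sqrt n\,c_j-\frac1{\sqrt{2\pi V}}\exp\Big[-\frac{(j-n\tau)^2}{2nV}\Big]\longrightarrow0\,.
\end{equation}
With Eq.~\eqref{e.tail} controlling the tails, $\sum_j|c_j|$ tends to the integral of the Gaussian, which is $1$.

The centroid is $\bar t=\sum_jc_jt_j=t_0+n\tau\ell$. It lies in the range \eqref{e.range}, since otherwise $\tau\notin[1,M]$ and Eq.~\eqref{e.tail} would contradict $\sum_jc_j=1$. Equation~\eqref{e.tail} also gives $\sum_j|c_j|(t_j-\bar t)^2\le CL$. Throughout the range \eqref{e.range} we have $\alpha_s=O(1/L)$. So $\Delta=O(1/L)$, and the DGLAP equation gives $\dd^2f/\dd t^2=O(1/L^2)$. As usual, these estimates are in units of the convolutions of collinear pdfs that they contain. When $f$ is expanded about $\bar t$ in Eq.~\eqref{e.Deltaq}, the constant and linear terms cancel. This leaves $\Delta_q=O(1/L)=O(\alpha_s(Q))$ and proves Result 1(ii).

\subsection{Is there a simple example?}
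\label{s.example}

For $a=2$ and $a'=4$, take
\begin{equation}
q(z)=\frac{z(1+z)(6z-1)}{10}\,,\qquad\ell=\frac12\ln5\,.\label{e.example}
\end{equation}
With $X=\sin^2(\theta/2)\ge\theta^2/\pi^2$ one finds $|q(e^{i\theta})|^2=1-X/25-24X^2/25$, so Eq.~\eqref{e.adm} holds. The set $\mathcal Z$ consists of the segment $[1/25,1/5]$ and the circle $|z|=1/25$. On it:
\begin{itemize}
\item For $1/6\le z\le1/5$, $q$ increases from $0$ to $3/625=0.0048$.
\item For $1/25\le z\le1/8$, we have $z(1-6z)\le1/24$, so $|q|\le\frac98\cdot\frac1{240}<0.0047$.
\item For $1/8\le z\le1/6$, we have $z(1-6z)\le1/32$, so $|q|\le\frac76\cdot\frac1{320}<0.0037$.
\item On the circle, $|1+z|^2|1-6z|^2$ is a decreasing function of $\cos(\arg z)$. The maximum is at $z=-1/25$, where $|q|=744/156250<0.0048$.
\end{itemize}
Therefore $\rho=3/625$, and
\begin{equation}
a_q=2+\frac{2\ln(5/3)}{3\ln5}\simeq2.21\,.
\end{equation}
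A cubic polynomial is thus enough to pass the exponent $2$. The weight of $I(x;5^{-i/2}Q)$ is the coefficient of $w^i$ in $[(6+5w-w^2)/10]^n$. For $n=1$ the improved integral is
\begin{equation}
\tfrac35\,I(x;Q)+\tfrac12\,I(x;Q/\sqrt5)-\tfrac1{10}\,I(x;Q/5)\,.\label{e.threepoint}
\end{equation}

\subsection{How does one reach the exponent $a_*$?}
\label{s.construct}

We first build a subharmonic function with the behavior that $\ln|q|$ should have. We then place the zeros of $q$ according to its Laplacian.

\paragraph{A harmonic function.} Write $s=\xi+iy$ and $\vartheta=\pi/(2a')$, and define
\begin{equation}
W(s)=\arcsin\frac{\sin\vartheta s}{\sin\vartheta a}\,,\qquad\omega(s)=\frac2\pi\re W(s)\,.\label{e.omega}
\end{equation}
The function $W$ maps the strip $|\xi|<a'$, slit along $[a,a']$ and $[-a',-a]$, conformally onto $|\re W|<\pi/2$. So $\omega$ is continuous on the closed strip, harmonic off the slits, odd in $\xi$ and even in $y$. It takes its maximum value $1$ on $\mathcal S$, which makes it superharmonic for $-a<\xi<a'$. We need two further properties:
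\begin{align}
\omega(\xi+iy)&\le\omega(\xi)=\xi/a_*+O(\xi^3)&&(0\le\xi<a)\,,\label{e.P1}\\
0\le\omega(s)-\xi/a'&\le Ce^{-2\vartheta|y|}&&(0\le\xi\le a')\,.\label{e.P2}
\end{align}
For the first, note that
\begin{equation}
W'(s)^2=\frac{\vartheta^2}{1-\cos^2\vartheta a/\cos^2\vartheta s}\,,\qquad|\cos\vartheta s|\ge\cos\vartheta\xi>\cos\vartheta a\,.
\end{equation}
Hence $|W'(\xi+iy)|\le W'(\xi)$. Integrating from $\xi=0$ and using $(2/\pi)W'(0)=1/a_*$ gives Eq.~\eqref{e.P1}. The lower bound in Eq.~\eqref{e.P2} is the minimum principle for a bounded superharmonic function that vanishes at $\xi=0$ and $\xi=a'$. The upper bound follows by solving Eq.~\eqref{e.omega} at large positive $y$, where $e^{iW}=e^{i\vartheta s}\sin(\vartheta a)\,[1+O(e^{-2\vartheta y})]$.

To obtain a function of $z=e^{-s\ell}$, we make $\omega$ periodic in $y$:
\begin{equation}
\omega_\ell(s)=\frac\xi{a'}+\sum_{p\in\mathbb Z}\Big[\omega\Big(s+\frac{2\pi ip}\ell\Big)-\frac\xi{a'}\Big]\,.
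\end{equation}
By Eq.~\eqref{e.P2} the sum converges locally uniformly. The function $\omega_\ell$ has the same symmetries as $\omega$. It is harmonic for $|\xi|<a$, superharmonic for $-a<\xi<a'$, at least $1$ on $\mathcal S$, and equal to $1$ at $\xi=a'$. Also, $\omega_\ell-\omega\to0$ uniformly on $|y|\le\pi/\ell$ as $\ell\to0$.

\paragraph{A subharmonic function.} Fix $\eta>0$. By Eq.~\eqref{e.P1} we can choose first $\xi_0\in(0,a)$ and then $\ell$ so small that
\begin{equation}
a_*\,\omega_\ell(\xi_0+iy)<(1+\eta/2)\,\xi_0\qquad\text{for all }y\,.\label{e.glue}
\end{equation}
With $u_-=-(1+\eta)\xi-\eta\xi_0/2$, define
\begin{equation}
u=\begin{cases}
-a_*&\xi\ge a'\,,\\
-a_*\min(\omega_\ell,1)&0\le\xi\le a'\,,\\
\max(-a_*\omega_\ell,\,u_-)&-\xi_0\le\xi\le0\,,\\
u_-&\xi\le-\xi_0\,.
\end{cases}
\end{equation}
This is continuous, and it is subharmonic within each region. It is also subharmonic at the three seams. At $\xi=a'$ it takes its global minimum. Near $\xi=0$ it equals the harmonic function $-a_*\omega_\ell$, because $u_-<0$ there. Near $\xi=-\xi_0$ it equals $u_-$, by Eq.~\eqref{e.glue} and the oddness of $\omega_\ell$.

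As a function of $z$, $u$ is constant near $z=0$ and equals $(1+\eta)\ell^{-1}\ln|z|$ plus a constant at large $|z|$. It vanishes on the unit circle and equals $-a_*$ on $\mathcal Z$. The Riesz decomposition~\cite{Ransford} states that a subharmonic function is the logarithmic potential of its Laplacian plus a harmonic function. Here the harmonic part is bounded, and hence constant, so
\begin{equation}
\frac{\ell\,u(z)}{1+\eta}=U(z)-U(1)\,,\qquad U(z)=\int\dd\sigma(\zeta)\ln|z-\zeta|\,.
\end{equation}
The measure $\sigma$ is a compactly supported probability measure, symmetric under complex conjugation. Its support avoids a neighborhood of the unit circle, where $u$ is harmonic.

\paragraph{The polynomial.} For even $J$, choose points $\zeta_1,\dots,\zeta_J$ in the support of $\sigma$, in conjugate pairs, whose normalized counting measures converge weakly to $\sigma$. Let
\begin{equation}
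P_J(z)=\prod_{i=1}^J\frac{z-\zeta_i}{1-\zeta_i}\,,\qquad q(z)=P_J(z)\Big[\frac{z(1+z)}2\Big]^{\lceil\eta J\rceil}\,.
\end{equation}
Then $q$ is real, $q(0)=0$, $q(1)=1$ and $M=J+2\lceil\eta J\rceil$.

Near the unit circle the logarithmic kernel is smooth. So $J^{-1}\ln|P_J(e^{i\theta})|$ tends to zero uniformly, together with its derivatives. It is even in $\theta$ and vanishes at $\theta=0$, so it is at most $\eta\theta^2/16$ for large $J$. Since $\ln\cos(\theta/2)\le-\theta^2/8$, Eq.~\eqref{e.adm} holds with $c=\eta J/16$.

On $\mathcal Z$, bound the kernel from above by the continuous kernel $\max(\ln|z-\zeta|,-B)$. At fixed $B$ the sums over the $\zeta_i$ converge uniformly to the corresponding integral. As $B\to\infty$ that integral decreases to $U$, and it does so uniformly by Dini's theorem because $U$ is continuous. Therefore
\begin{equation}
\limsup_{J\to\infty}\,\max_{\mathcal Z}\frac1J\ln|P_J|\le-\frac{\ell\,a_*}{1+\eta}\,.
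\end{equation}
The second factor in $q$ has modulus at most $1$ on $\mathcal Z$. Hence
\begin{equation}
\liminf_{J\to\infty}a_q\ge\frac{a_*}{(1+\eta)(1+2\eta)}\,,
\end{equation}
and taking $\eta$ small proves Result 1(iii).

\subsection{Could some other regulator do better?}
\label{s.lower}

It could not. For a regulator $\nu$, let $G(s)=\int\dd\nu(t)\,e^{-st}$, so that $G(0)=1$. The functions $D=e^{-st}$ with $a\le s\le a'$ satisfy the assumption with $A=1$, $\kappa=0$ and $r=0$. The real and imaginary parts of $e^{-st}$ with $\re s=a'$ satisfy it with $h=0$. Hence $|G|\le\sqrt2\,\varepsilon$ on $\mathcal S$. Because $\nu$ involves no scale above $Q$, we also have $|G|\le Ne^{\lambda L}$ for $\re s\ge-\lambda$, for any $\lambda>0$.

Consider the strip $-\lambda<\re s<a'$ slit along $[a,a']$. The harmonic measure of $\mathcal S$ at $s=0$ is given by Eq.~\eqref{e.omega} with $s$, $a$ and $a'$ all shifted by $\lambda$:
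\begin{equation}
\Omega_\lambda=\frac2\pi\arcsin\frac{\sin\vartheta_\lambda\lambda}{\sin\vartheta_\lambda(a+\lambda)}=\frac\lambda{a_*}+O(\lambda^2)\,,\qquad\vartheta_\lambda=\frac\pi{2(a'+\lambda)}\,.
\end{equation}
For $a'=\infty$ the same holds with $\mathcal S=[a,\infty)$ and $\Omega_\lambda=(2/\pi)\arcsin[\lambda/(a+\lambda)]$.

The two-constants theorem~\cite{Ransford} bounds $\ln|G|$, for a bounded analytic function, by the average of its boundary bounds weighted with harmonic measure. It gives
\begin{equation}
0=\ln|G(0)|\le\Omega_\lambda\ln(\sqrt2\,\varepsilon)+(1-\Omega_\lambda)(\lambda L+\ln N)\,.
\end{equation}
For $0<\lambda\le1$ this implies
\begin{equation}
\ln\frac1{\sqrt2\,\varepsilon}\le\Big(\frac{a_*}\lambda+C\Big)(\lambda L+\ln N)\,.
\end{equation}
The choice $\lambda^2=(1+\ln N)/L$ yields Eq.~\eqref{e.lower} and proves Result 2.

\subsection{Can the relation be written with a single TMD pdf at scale $Q$?}
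\label{s.fixed}

Equation~\eqref{e.evol} does this exactly, but its evolution factor contains the nonperturbative CS kernel. We now show that the leading-power part of the kernel is enough. Write $\tilde K(\bT;\mu_b)=\tilde K_{\rm LP}(t)+D_K(t)$, and let $E_{\rm LP}$ be the evolution factor built from $\tilde K_{\rm LP}$. Suppose that $D_K$ satisfies the assumption, and that $f-\Delta$ has the form \eqref{e.class}--\eqref{e.bounds} without the factor $e^{-at}$. With $b_j=b_0/\mu_j$, define
\begin{equation}
w_Q(\kT)=\sum_j\frac{c_j\,J_0(\kT b_j)}{E_{\rm LP}(b_j,Q)}\,.
\end{equation}
Then
\begin{equation}
\int\dd^2\vk\,w_Q(\kT)\,f(x,\vk;Q,Q^2)=\sum_jc_j\,I(x;\mu_j)\,e^{(L-t_j)D_K(t_j)}\,.
\end{equation}

In the range \eqref{e.range} the exponent tends to zero uniformly. Expand the exponential through order $p-1$, where $pa\ge a'$. The Taylor remainder is at most a power of $L$ times $e^{-a't}$. Each term after the first has the form $I\,(L-t)^iD_K^i$ with $i\ge1$. Such a product satisfies the assumption, with a larger $\kappa$ and with $A$ multiplied by a power of $L$. Result 1(i) therefore applies to all of these terms, and for any $\delta>0$ a suitable $q$ gives
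\begin{equation}
f(x;\bar\mu)=\int\dd^2\vk\,w_Q(\kT)\,f(x,\vk;Q,Q^2)+\Delta_q+O\Big(\frac\Lambda Q\Big)^{a_*-\delta}\,.\label{e.final}
\end{equation}
This is the improved form of Eq.~\eqref{e.intrel}. The factors $1/E_{\rm LP}$ undo the Sudakov suppression, so $w_Q$ need not be bounded uniformly in $Q$. In this form it is the \emph{relative} errors in $\tilde f(x,b_j;Q,Q^2)$ whose amplification is controlled by $N$.

\subsection{Can one use a cutoff on transverse momentum?}
\label{s.cutoff}

The derivations of Results 1 and 2 use only Eqs.~\eqref{e.D}--\eqref{e.bounds}, so they apply to any family $I(x;\mu)$ of that form. For a smooth cutoff, the assumption follows from its coordinate space version.

To see this, take the scale-independent TMD pdf of the $\zeta$ prescription~\cite{SVzeta}, as in Ref.~\cite{delRio}. Suppose that it is bounded at large $\bT$, and that its power correction $D$, as a function of $t=\ln(\mu_b/\Lambda)$, satisfies the assumption. Continue the leading-power term as a constant to $t<0$. Equation~\eqref{e.borel} then holds for all real $t$, with $|r_1|$ bounded by a constant times $(1+|t|)^{\kappa+2}e^{-a't}$.

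Let $w_0(\kT/\mu)$ be smooth, between $0$ and $1$, equal to $1$ near $\kT=0$, and zero for $\kT\ge\mu$. Its Fourier transform is a Schwartz function. The power correction to the cutoff integral is therefore
\begin{equation}
D_w(t)=\int_{-\infty}^\infty\dd v\,\varphi(v)\,D(t+v)\,,
\end{equation}
where $\varphi=O(e^{-2v})$ as $v\to+\infty$ and $\varphi$ falls faster than any exponential as $v\to-\infty$. The first term of Eq.~\eqref{e.borel} becomes
\begin{equation}
\int_a^{a'}\dd s\,\psi(s-a)\,e^{-st}\int\dd v\,\varphi(v)\,(1+t+v)^{\kappa+2}e^{-sv}\,.
\end{equation}
This is $e^{-at}$ times an entire function of size $O(|1+t|^{\kappa+2})$ for $\re t\ge0$. The remainder keeps its bound, so $D_w$ satisfies the assumption. The resulting weight, $\sum_jc_jw_0(\kT/\mu_j)$, is a true cutoff. It equals $1$ at small $\kT$, vanishes for $\kT\ge Q$, and is bounded by $N\to1$.

\subsection{When does the assumption hold?}
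\label{s.assumption}

It can be checked directly in three settings.

\paragraph{The renormalization group improved OPE.} At any finite order, a power correction has the form $(\Lambda/\mu)^p\,\mathcal C(\alpha_s)\cdot\mathcal O(t)$, with $\dd\mathcal O/\dd t=\Gamma(\alpha_s)\mathcal O$. Here $\mathcal C$ and $\Gamma$ are polynomials, and $\Gamma(0)=0$. The inverse coupling $Y=1/\alpha_s$ satisfies $|\dd Y/\dd t-\beta|\le B/|Y|$ for $|Y|\ge1$, with constants $\beta>0$ and $B$. Choose $\Lambda$ so that $Y_0=Y(0)\ge\max(2,20B/\beta)$.

Integrate along any ray from $t=0$ with $\re t\ge0$. As long as $|Y|\ge(Y_0+\beta|t|)/2$, we have $|Y-Y_0-\beta t|\le\beta|t|/10$. Since $|Y_0+\beta t|\ge(Y_0+\beta|t|)/\sqrt2$, this gives the stronger bound $|Y|\ge0.6\,(Y_0+\beta|t|)$, so the condition never fails. Thus $\alpha_s$ is analytic in the half-plane and is $O(1/|1+t|)$ there.

If the coefficients of $\Gamma$ are finite matrices or bounded operators, Gronwall's inequality shows that $\mathcal O(t)$ is analytic with polynomial growth. At one loop the conclusion also holds for an unbounded kernel that is self-adjoint and bounded below. In that case $\mathcal O(t)=(1+\beta t/Y_0)^{-\mathsf H}\mathcal O(0)$ with $\mathsf H\ge-E_0$ for some $E_0\ge0$, and the norm of the evolution operator is at most $|1+\beta t/Y_0|^{E_0}$. Anomalous dimensions affect only $A$ and $\kappa$, which is why their values are never needed.

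\paragraph{Renormalons.} Suppose the Borel transform has singularities of finite order on the real axis, starting at $s=a$, as in the large-$\beta_0$ limit~\cite{SVren}. Up to $O(e^{-a't})$, two prescriptions for the Borel integral differ by the Laplace transform of a compactly supported distribution on $s\ge a$. Such a transform is $e^{-at}$ times an entire function that grows polynomially for $\re t\ge0$. The assumption is therefore independent of the prescription. The renormalon ambiguity of $\Delta_q$ is itself reduced to $O(\Lambda/Q)^{a_*-\delta}$.

\paragraph{Parametrizations.} The assumption holds with $a=2$ and $r=0$ for the power corrections of any finite sum of polynomials in $\ln\bT$ times functions analytic in $\bT^2$ near zero, once $\Lambda$ is chosen above the model masses. This includes the Gaussians and the functions $K_0(m\bT)$ that arise in HSO input parametrizations~\cite{HSO3}. The illustrative model of Ref.~\cite{Rogers} contains $\ln(b_0+m_b\bT)$, and so it satisfies the assumption with $a=1$.

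For the exact QCD matrix element, Eqs.~\eqref{e.class} and \eqref{e.bounds} remain an assumption, as the OPE itself does.

\subsection{What are the limits of the result?}

The gain is asymptotic. The example of Sec.~\ref{s.example} first has $n=1$ at $Q/\Lambda=5^{3/2}\simeq11$. There, Eq.~\eqref{e.threepoint} multiplies a pure $\Lambda^2/Q^2$ term by $3/5$, but multiplies a pure $\Lambda^4/Q^4$ term by $-49.4$. The polynomials of Sec.~\ref{s.construct} have high degree and need larger $Q$. We have made no numerical study, and we do not claim a gain at scales of a few GeV. At a given $Q$, good weights can be sought by minimizing $\max_{\mathcal S}|G|$ with $G(0)=1$ and a bound on $N$, which is a convex problem.

The improvement concerns sensitivity to nonperturbative structure. Truncating $\Delta$ at a fixed order leaves an error that is only logarithmically suppressed, just as it does in Eq.~\eqref{e.intrel}. By Sec.~\ref{s.norm} the new regulator keeps that error at the same order in $\alpha_s$.

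Finally, Result 2 is a statement about regulators that use only the assumption. Detailed knowledge of the higher-twist terms could be used to cancel more of them. Without it, the optimal exponent in the integral relation is $\pi$.

\end{document}
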